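\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Visibility graphs and an exact formula for the Kolmogorov-Sinai entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizontal visibility algorithm turns an orbit of an interval map into a sequence of node degrees. Lacasa and Just proposed, on numerical grounds, that the statistics of this sequence give the Kolmogorov-Sinai entropy of the logistic map. Here we prove an exact formula for that entropy in terms of the block frequencies of the {\it out}-degree sequence. It holds for Lebesgue almost every parameter of the logistic map, including every Collet-Eckmann parameter, and for all piecewise $C^2$ expanding maps. Shannon block entropies of degrees cannot do this in general, since they never exceed $\ln 4$ per node. Our formula uses instead the frequencies of long chains of motifs. It also gives the topological entropy and all dynamical R\'enyi entropies of order between zero and one, and it is infinite for uncorrelated noise. The proof rests on a factorisation of itineraries into words of Lyndon type. This factorisation also yields an explicit construction of the {\it out}-degree as a function on phase space, which had been left open.
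\end{abstract}

\maketitle

\section{Introduction}

Visibility algorithms \cite{PNAS,PRE} represent a time series by a graph, and a basic question is which invariants of the dynamics can be recovered from that graph. For the horizontal visibility graph (HVG), entropies of the node degrees were seen to follow the Lyapunov exponent in the Feigenbaum scenario \cite{Feig} and near intermittency \cite{Interm}. Lacasa and Just \cite{LJ} gave numerical evidence that block entropies of the degree sequence of the logistic map approach its Kolmogorov-Sinai entropy. For the fully chaotic map they proved that the {\it out}-degree is constant on countably many intervals, which are bounded by periodic points and correspond to patterns called motifs. They left open both a rigorous link with the entropy and a rule giving the degree on each interval.

The closest rigorous result that we know is the theorem of Bandt, Keller and Pompe \cite{BKP}, extended in \cite{GK}, which obtains the entropy of a piecewise monotone map from the complete rank order of long stretches of data. An HVG retains only a small part of that order: the $N!$ orderings of $N$ data produce fewer than $4^N$ graphs \cite{JKS}. The degree sequence is known to determine the graph \cite{LL,JKS}, but this does not say how much of the dynamics the graph retains. Formulas based on recurrence times \cite{Baptista} use small regions of phase space, which the graph does not record.

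Here we show that the block frequencies of the {\it out}-degree sequence determine the Kolmogorov-Sinai entropy through one explicit formula, the same for all the maps considered. In section II we explain how chains of motifs are read from the degrees. In section III we collect the facts about interval maps that we need and state the theorem. Section IV describes the symbolic dynamics of motifs and constructs the {\it out}-degree function. Section V contains the estimates that prove the theorem, and section VI discusses its scope.

\section{Horizontal visibility graphs}

The HVG of a series $x_0,x_1,\ldots$ links the nodes $i<j$ when $x_t<\min(x_i,x_j)$ for all $i<t<j$. We write $k_i$ for the {\it out}-degree of node $i$, the number of its neighbours $j>i$. For a stationary ergodic series, $P(k_0,\ldots,k_{N-1})$ denotes the frequency of a block of {\it out}-degrees.

\paragraph*{Motifs and ladders:} As in \cite{LJ}, the motif of a node is the stretch of the series from that node to the first later datum which is at least as large. We chain motifs by setting
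\begin{equation}
t_0=0,\qquad t_i=\min\{t>t_{i-1}:x_t\ge x_{t_{i-1}}\},\qquad p_i=t_i-t_{i-1}.
\end{equation}
We call this chain the {\it ladder} of node $0$, and $p_1,p_2,\ldots$ its lengths. For distinct data the $t_i$ are the record times. In a stationary series they are almost surely finite, by recurrence. They can be read from the degrees by the classical \L{}ukasiewicz coding of trees.

\paragraph*{Lemma 1:} {\it Let the data be pairwise distinct, or form a periodic orbit of a map, and let $t_i$ be finite. Then $t_i$ is the first time at which the walk $S_n=\sum_{j<n}(2-k_j)$ reaches the level $i$.}

It suffices to treat one motif, and we use induction on its length. The later neighbours of node $0$ are the nodes on the ladder of node $1$, up to and including $p_1$. So the motif consists of node $0$ followed by $k_0-1$ shorter motifs. Node $0$ takes the walk to $2-k_0$. Each shorter motif raises it by one, and reaches the new level only at its end. The level $1$ is therefore first reached at time $p_1$. $\square$

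Since the walk reaches every positive level, the mean {\it out}-degree of an ergodic series is at most $2$. A distribution on the positive integers with such a mean has entropy at most $\ln 4$. The Shannon block entropy per node of the {\it out}-degree sequence is thus at most $\ln 4$, whereas $x\mapsto 5x \bmod 1$ has entropy $\ln 5$. A general formula has to use the block frequencies differently.

\section{Entropies}

\subsection{Chaotic interval maps}

We consider maps $f:[0,1]\to[0,1]$ of two kinds. In the {\it expanding case}, $f$ has finitely many branches, each of which extends to a $C^2$ map with $|f'|>1$ on a closed interval. Neither continuity nor a Markov property is assumed. In the {\it logistic case}, $f(x)=rx(1-x)$, we put $c=1/2$ and $c_k=f^k(c)$, and we assume the Collet-Eckmann condition $\liminf_n n^{-1}\ln|(f^n)'(c_1)|>0$.

In both cases $\mu$ is an ergodic absolutely continuous invariant probability measure with support $X$, and $x_t=f^t(x_0)$ with $x_0$ distributed according to $\mu$. The Lebesgue measure of a set $A$ is $|A|$. The entropy and Lyapunov exponent of an invariant measure $\nu$ are $h_\nu$ and $\lambda_\nu$. The rest of this subsection recalls known results.

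\paragraph*{Invariant density:} The set $X$ is a finite union of intervals, the density of $\mu$ is at least some $\rho_0>0$ on $X$, and $h_\mu=\lambda_\mu>0$ \cite{BG,Keller,Ledrappier}. In the expanding case the density is also bounded above \cite{BG}. In the logistic case $X$ is a transitive cycle of $q\ge1$ intervals containing $c$, and every periodic orbit has a multiplier of modulus larger than one \cite{Keller,dMvS}. There the density is unbounded, but $\mu$ is generated by an induced Markov map with bounded invariant density and exponentially decaying return times \cite{BLvS}. Cutting the associated tower at height $n$ gives constants $C,\gamma>0$ with
\begin{equation}\label{tower}
\mu(A)\le C\sum_{k=0}^{n}|f^{-k}A|+Ce^{-\gamma n}
\end{equation}
for all $n$ and all Borel sets $A$.

\paragraph*{Itineraries:} In the expanding case we divide $X$, up to finitely many points, into open intervals ${\cal I}_1<\dots<{\cal I}_d$ on which $f$ is smooth and monotone. In the logistic case $d=2$, and we use the two sides of $c$, with letters $L$ and $R$. A word $W$ of length $|W|$ defines a cylinder ${\cal I}_W$. Distinct points have distinct itineraries. Points are ordered by the first letter at which their itineraries differ, the order being reversed if the common prefix contains an odd number of decreasing branches \cite{dMvS}. When discussing ladders we discard the countably many initial conditions which are eventually periodic or hit an endpoint of the partition.

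\paragraph*{Pressure:} For $0\le\beta\le1$ let
\begin{equation}\label{pressure}
\Pi(\beta)=\sup_\nu\,(h_\nu-\beta\lambda_\nu),
\end{equation}
where $\nu$ runs over the ergodic invariant measures on $X$. We have $h_\nu\le\lambda_\nu$ \cite{Hofbauer,PRL}, so $\Pi(1)=0$. Also $\Pi(\beta)\ge(1-\beta)h_\mu>0$ for $\beta<1$, so only measures of positive entropy matter in (\ref{pressure}). The ratio $\Pi(\beta)/(1-\beta)$ is the dynamical R\'enyi entropy of order $\beta$ \cite{Beck}. As $\beta\to0$ it tends to $\sup_\nu h_\nu$, the topological entropy of $f$ on $X$.

We attach a weight to each word. In the expanding case $w(W)=\sup_{{\cal I}_W}|(f^{|W|})'|^{-1}$, with $w(W)=0$ for an empty cylinder. In the logistic case $w(W)=|(f^{|W|})'(\zeta)|^{-1}$ if $X$ contains a point $\zeta$ with itinerary $WWW\ldots$, and $w(W)=0$ otherwise. Then, for $0<\beta<1$,
\begin{equation}\label{partition}
\limsup_{n\to\infty}\frac1n\ln\sum_{|W|=n}w(W)^\beta=\Pi(\beta).
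\end{equation}
In the expanding case this is the variational principle \cite{Walters} on the closure of the set of itineraries, where $\ln|f'|$ is continuous. In the logistic case it is the equality of periodic and variational pressure \cite[Theorem B]{PRL}. We also need
\begin{equation}\label{slope}
\lim_{\beta\uparrow1}\frac{\Pi(\beta)}{1-\beta}=h_\mu .
\end{equation}
In the logistic case $\inf_\nu\lambda_\nu>0$ \cite{NS}, so $\Pi$ extends analytically across $\beta=1$ \cite[Theorem A]{PRL}, and the supporting line $(1-\beta)h_\mu$ is its tangent there. In the expanding case let $\nu_\beta$ attain (\ref{pressure}). Entropy is upper semicontinuous on the symbolic space, so any limit $\nu$ of $\nu_\beta$ as $\beta\uparrow1$ has $h_\nu=\lambda_\nu$. Its ergodic components are then absolutely continuous \cite{Ledrappier,Dobbs}, whence $\nu=\mu$. Now (\ref{slope}) follows from $h_\mu\le\Pi(\beta)/(1-\beta)\le\lambda_{\nu_\beta}$.

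\paragraph*{Backward orbits:} Let $\nu$ be ergodic with $h_\nu>0$. For almost every two-sided orbit $(x_t)_{t\in\mathbb Z}$ of its natural extension, some neighbourhood of $x_0$ can be pulled back diffeomorphically along $x_{-1},\ldots,x_{-n}$ for every $n$. On the $n$-th pullback, $|(f^n)'|$ stays within a factor $2$ of $|(f^n)'(x_{-n})|$ \cite{Ledrappier,Dobbs}.

\subsection{Graph theoretic ladder entropies}

We say that a node starts a {\it $(p,m)$-ladder} if
\begin{equation}
p_i\le p\quad(1\le i\le m),\qquad p_i\ne p_{i+1}\quad(1\le i<m).
\end{equation}
The {\it signature} of this ladder is the list $u$ of the signs $u_j=\operatorname{sgn}(p_{2j}-p_{2j-1})$, $1\le j\le m/2$. Let ${\cal B}_p(m,u)$ be the finite set of {\it out}-degree blocks whose walk first reaches the level $m$ at its last step, with passage times which form a $(p,m)$-ladder of signature $u$. We define
\begin{equation}\label{Q}
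Q_p(m)=\min_{u\in\{-1,1\}^{\lfloor m/2\rfloor}}\ \sum_{{\cal B}_p(m,u)}P(k_0,\ldots,k_{N-1}).
\end{equation}
This quantity depends only on the block frequencies. Let $E_p(m)\subset X$ be the set of points which start a $(p,m)$-ladder, and $E_p(m,u)$ the part of it with signature $u$. By Lemma 1, $Q_p(m)=\min_u\mu(E_p(m,u))$. The minimum serves to avoid the singularities of the logistic density. In the expanding case our proof works equally with the sum over $u$.

\paragraph*{Theorem:} {\it In both the expanding and the logistic case the following hold.}

(a) {\it For every $0<\beta<1$,}
\begin{equation}\label{mainA}
\lim_{p\to\infty}\frac1p\ln\sum_{m\ge1}Q_p(m)^{\beta/m}=\Pi(\beta).
\end{equation}

(b) {\it The Kolmogorov-Sinai entropy and the Lyapunov exponent are}
\begin{equation}\label{mainB}
h_\mu=\lambda_\mu=\lim_{\beta\uparrow1}\ \lim_{p\to\infty}\ \frac{1}{(1-\beta)\,p}\ln\sum_{m\ge1}Q_p(m)^{\beta/m}.
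\end{equation}
{\it The same expression with $\beta\downarrow0$ is the topological entropy of $f$ on $X$.}

(c) {\it Let $m=\lfloor e^{sp}\rfloor$ and $p\to\infty$. The ratio $-\ln Q_p(m)/\ln m!$ tends to $1$ if $0<s<h_\mu$. Its lower limit is larger than $1$, possibly infinite, if $s>h_\mu$.}

The idea is that a deterministic map cannot use the same piece of itinerary for two steps of such a ladder. There are about $e^{ph_\mu}$ typical pieces of length at most $p$. Shorter ladders cost only the factor $1/m!$ needed to put $m$ pieces in order, while longer ones must use atypical pieces. Before the proof we note two applications of the formula.

\paragraph*{The logistic family:} Almost every $r\in(0,4]$ is either a Collet-Eckmann parameter or has an attracting cycle \cite{AM}. On a cycle of period $n$ the ladder reaches the largest point in fewer than $n$ steps, and all later lengths equal $n$. So $Q_p(m)=0$ for $m>n+1$, while $Q_p(1)=1$ for $p\ge n$, and the right hand side of (\ref{mainB}) vanishes. Hence {\it for almost every $r$ the right hand side of (\ref{mainB}), evaluated on the attractor, equals $\max(\lambda,0)$}, where $\lambda$ is the Lyapunov exponent of the attractor. At $r=4$ the conjugacy with the tent map gives $\Pi(\beta)=(1-\beta)\ln2$, so every $\beta\in(0,1)$ already yields $\ln 2$.

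\paragraph*{Uncorrelated noise:} For independent data with a common continuous law, the events that $x_t$ is a record are independent, with probabilities $1/(t+1)$ \cite{Renyi}. Prescribed times $t_1,\ldots,t_m$ therefore have probability $[(t_m+1)t_1\cdots t_m]^{-1}$. Every signature can be realised with lengths $1,2,3$, so for $p\ge3$
\[
\frac{1}{(3m+1)3^m\,m!}\le Q_p(m)\le\frac{p^m}{m!}.
\]
The series in (\ref{mainB}) diverges and the ratio in (c) tends to $1$ for every $s$. Both agree with the infinite entropy of noise.

\section{Motifs and symbolic dynamics}

\subsection{Motif words}

Order relations depend only on itineraries, so in this section we use a linear model. Choose affine contractions $g_a:[0,1]\to(0,1)$, one for each letter. Their images are disjoint and ordered like the letters, and $g_a$ has the orientation of the branch $a$ of $f$. Let $T=g_a^{-1}$ on the image of $g_a$. Every symbol sequence is the itinerary of one point under $T$, and these points are ordered by the same rule as the points of $f$.

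For $W=a_1\ldots a_n$ put $g_W=g_{a_1}\circ\dots\circ g_{a_n}$, and let $\xi(W)$ be its fixed point. Thus $g_W(y)<y$ exactly when $y>\xi(W)$. We call $W$ positive or negative according to whether $g_W$ increases or decreases. We call it a {\it motif word} if, for some $y\in[0,1]$,
\begin{equation}\label{motif}
g_W(y)<y\quad\text{and}\quad g_V(y)<g_W(y)\ \text{ for every nonempty proper suffix $V$ of $W$}.
\end{equation}
This says that the orbit from $g_W(y)$ to $y$ is a motif. A periodic point is {\it maximal} if it is the largest point of its orbit. A word is primitive if it is not a power of a shorter word. The next lemma extends to any number of branches the description of motifs by maximal sequences in \cite{LJ}.

\paragraph*{Lemma 2:} {\it (i) For a motif word $W$, condition (\ref{motif}) holds exactly for $y\in(\xi(W),1]$, and $\xi(W)$ is maximal. (ii) For such a word the interval $g_W((\xi(W),1])$ contains no maximal point. (iii) The motif words are the primitive words $U$ with $\xi(U)$ maximal, together with the squares $UU$ of the negative ones.}

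The set where (\ref{motif}) holds is nonempty and open in $(\xi(W),1]$. We show that it is also closed there. At a limit point $y$ we have $g_V(y)\le g_W(y)$ for all suffixes $V$. Equality for a proper suffix would make $x=g_W(y)$ a maximal periodic point, which contradicts $T^{|W|}x=y>x$. So the set is the whole interval, and letting $y\downarrow\xi(W)$ completes (i). Part (ii) holds because $T^{|W|}x>x$ on the interval in question.

That interval adjoins $\xi(W)$ on the right if $W$ is positive and on the left if $W$ is negative. All its points have $W$ as their first motif word. A motif word is therefore determined by its fixed point and its sign. Now let $U$ be primitive with $\xi=\xi(U)$ maximal. Then $g_V(\xi)<\xi$ for all nonempty proper suffixes $V$, so (\ref{motif}) holds for $y$ slightly above $\xi$. If $U$ is negative it holds for $UU$ too, since $g_U(y)<\xi<g_{UU}(y)$. Every word with fixed point $\xi$ is a power of $U$, so there are no others. $\square$

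We order motif words by their fixed points, and put $U<UU$ when these coincide. A sequence of motif words is {\it ordered} if it is nondecreasing and repeats no negative word.

\paragraph*{Lemma 3:} {\it Let $W,W'$ be motif words, $y'>\xi(W')$ and $y=g_{W'}(y')$. Then $y>\xi(W)$ if and only if the pair $W,W'$ is ordered. In particular, the motif words along any ladder form an ordered sequence.}

Suppose $\xi(W)\ne\xi(W')$. By Lemma 2(ii) the maximal point $\xi(W)$ is outside the closed interval between $\xi(W')$ and $y$. So $y>\xi(W)$ is equivalent to $\xi(W')>\xi(W)$. If the fixed points coincide, both conditions say that $W'$ is positive. $\square$

\subsection{The {\it out}-degree function}

\paragraph*{Proposition 1:} {\it Every finite word $Z$ has exactly one factorisation into an ordered sequence of motif words. If the first motif word of $x$ is $aZ$, where $a$ is a letter, then}
\begin{equation}
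k^{\rm out}(x)=1+(\text{number of factors of }Z).
\end{equation}

The orbit of $g_Z(1)$ under $T$ consists of distinct points and ends at the largest of them, namely $1$. By Lemma 3 its ladder gives an ordered factorisation of $Z$. Conversely, Lemmas 2(i) and 3, applied from the last factor to the first, show that any ordered factorisation is this ladder. Finally, the later neighbours of the node of $x$ cut $Z$ into $k^{\rm out}(x)-1$ consecutive motif words, as in the proof of Lemma 1. $\square$

If all branches increase, this factorisation is that of Chen, Fox and Lyndon \cite{CFL} for the reversed alphabet, and its relation to records and Cartesian trees is known \cite{HR,CR}. For orders which depend on the position in the word see \cite{DRR}. Here the order depends on the letters already read, which is why squares appear.

For the logistic map $L<R<RR<RL$. The four motif words of length four split as $R|L|RL$, $R|L|RR$, $R|L|L|R$ and $R|L|L|L$. This gives the degrees $3,3,4,4$, in agreement with \cite{LJ}. The words $R|L|R|RLR^n$ with $n\ge2$ are an infinite family of motifs of degree four.

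\subsection{Ladders without repeated lengths}

Consider a $(p,m)$-ladder with motif words $W_i$. Write $\xi_i=\xi(W_i)$, and let $y_i$ be the point reached at time $t_i$. Consecutive words have different lengths, so Lemma 3 gives
\begin{equation}\label{strict}
W_1<W_2<\dots<W_m .
\end{equation}
In particular $Q_p(m)=0$ for $m>d^{p+1}$. At most two motif words share a fixed point, so $\xi_i<\xi_{i+2}$. Applying Lemma 2(ii) to $W_{i+1}$ and the maximal point $\xi_{i+3}>\xi_{i+1}$ gives the second of the inequalities
\begin{equation}\label{interlace}
\xi_i<y_i\quad(i\le m),\qquad y_i<\xi_{i+3}\quad(i\le m-3).
\end{equation}

\paragraph*{Lemma 4:} {\it If two points start $(p,3)$-ladders and share their first $5p$ symbols, then their first motifs have the same length.}

Suppose that the first motif word $W$ of $x$ is shorter than that of $x'$. Both itineraries begin with $W$, and $T^{|W|}x'<\xi(W)<T^{|W|}x$. So $\xi_1=\xi(W)$ lies between $x$ and $x'$ and shares their first $5p$ symbols. In the ladder of $x$ we have $t_3\le3p$, so $T^{t_3}\xi_1$ and $y_3$ share $2p$ symbols. Since
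\[
T^{t_3}\xi_1\le\xi_1<\xi_3<y_3,
\]
the same is true of $\xi_1$ and $\xi_3$. But two sequences with periods at most $p$ which share $2p$ symbols are equal \cite{FW}. This contradicts $\xi_1<\xi_3$. $\square$

\section{The frequency of long ladders}

\subsection{Lower bound}

\paragraph*{Proposition 2:} {\it Let $\nu$ be an ergodic measure on $X$ and $0<\varepsilon<h_\nu$. For every large $p$ there is an integer $M\ge e^{p(h_\nu-\varepsilon)}$ such that}
\begin{equation}\label{lower}
Q_p(m)\ge\binom{M}{m}e^{-p(m+1)(\lambda_\nu+\varepsilon)}\qquad(1\le m\le M).
\end{equation}

\paragraph*{A horseshoe:} Put $\eta=\varepsilon/3$. The first step is Katok's construction \cite{Katok}. We combine the result on backward orbits with the theorems of Birkhoff, Shannon-McMillan-Breiman and Egorov. They give a compact interval $J\subset X$, an integer $n_0$, and a set $A$ of two-sided orbits of measure $\kappa>0$, on which the following hold for all $n\ge n_0$:
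\begin{itemize}
\item $x_0$ lies in the middle third of $J$, and its $n$-cylinder has $\nu$-measure at most $e^{-n(h_\nu-\eta)}$;
\item $J$ pulls back diffeomorphically along $x_{-1},\ldots,x_{-n}$, and $\bigl|\ln|(f^n)'|-n\lambda_\nu\bigr|\le n\eta$ on the pullback.
\end{itemize}
By ergodicity, for infinitely many $n$ the orbits which are in $A$ at both times $0$ and $n$ have measure at least $\kappa^2/2$. They start in at least $\frac12\kappa^2e^{n(h_\nu-\eta)}$ different $n$-cylinders. Each of these cylinders contains a pullback of $J$ which is exponentially short and meets the middle third of $J$.

Fixing a large such $n$, we obtain at least $e^{n(h_\nu-2\eta)}+n$ disjoint compact intervals $J_b\subset J$. Each is mapped diffeomorphically onto $J$ by $f^n$, with $2\le|(f^n)'|\le e^{n(\lambda_\nu+\eta)}$. Every infinite sequence of labels $b$ is the code of one point, which depends continuously on the code. A finite word $v$ of labels defines an interval $J_v$.

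\paragraph*{A marker:} We next fix where the records occur. Let $z$ be the largest value taken by the $f$-orbits of all coded points. Delete every label $b$ for which $J_b$ contains one of $z,f(z),\ldots,f^{n-1}(z)$. The remaining set $B$ has at least $e^{n(h_\nu-2\eta)}$ labels. The $f$-orbits with codes over $B$ form a compact set which omits $z$, so this set lies below some $\theta_0<z$. By continuity there is $K$ such that any orbit whose code begins with $K$ labels of $B$ is below $\theta_0$ at the times $0,\ldots,n-1$.

Fix $b\in B$, and choose a finite word $Y_0$ such that the orbit with code $b^KY_0bbb\ldots$ exceeds $\theta_0$. From time $n(K+|Y_0|)$ on, this orbit is below $\theta_0$. Its maximum is thus attained at an earlier time $\tau$. It is attained only once, since otherwise it would recur periodically. Choose $\theta>\theta_0$ strictly between this maximum and all other values of the orbit, and put $Y=b^KY_0b^{K'}$. If $K'$ is large, every orbit starting in $J_Y$ is above $\theta$ at time $\tau$, and below $\theta$ at all other times before $n(K+|Y_0|)$.

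Now consider a code which begins with copies of $Y$ separated by words over $B$. Up to the last of these copies of $Y_0$, the orbit exceeds $\theta$ exactly once in each copy of $Y$, at $\tau$ steps from its start. We call these values the peaks.

\paragraph*{Building ladders:} Let $\phi$ be the inverse of $f^{n|Y|}:J_Y\to J$, followed by $f^\tau$. This map is strictly monotone, and the peak of a copy of $Y$ followed by $v$ lies in $\phi(J_v)$. Put $\ell=\lfloor p/n\rfloor-|Y|-2$. The intervals $\phi(J_v)$ with $v\in B^\ell$ are disjoint. Reserve the word $v_*$ with the highest interval, and let $M$ be the number of other words. For large $p$ we have $M\ge e^{p(h_\nu-\varepsilon)}$.

Choose any $m$ of these $M$ words, and list them as $v_1,\ldots,v_m$ in increasing order of their intervals $\phi(J_v)$. Given a signature $u$, put $e_{2j-1}=1$ and $e_{2j}=1+u_j$, and form the word
\[
Yv_1b^{e_1}\,Yv_2b^{e_2}\cdots Yv_mb^{e_m}\,Yv_* .
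\]
For every point of its interval the $m+1$ peaks increase, and the data between them are below $\theta$. (We take $K$ large enough that the bound by $\theta_0$ holds on the whole intervals $J_v$, $v\in B^K$.) The first peak therefore starts a ladder with lengths $n(|Y|+\ell+e_i)$, which is a $(p,m)$-ladder of signature $u$.

The $\binom Mm$ intervals obtained in this way are disjoint and lie, up to a countable set, in $X\cap f^{-\tau}E_p(m,u)$. Each has length at least $|J|e^{-p(m+1)(\lambda_\nu+\eta)}$. Since $\mu$ is invariant and has density at least $\rho_0$ on $X$, inequality (\ref{lower}) follows for large $p$. $\square$

\subsection{Upper bound}

\paragraph*{Proposition 3:} {\it Let $0<\beta<1$ and $\varepsilon>0$. For every large $p$ and all $m\ge p^4$,}
\begin{equation}\label{upper}
Q_p(m)^{\beta/m}\le\frac{e^{p(\Pi(\beta)+\varepsilon)}}{m}.
\end{equation}

Below, $C$ denotes constants independent of $p$ and $m$. Let $\Sigma_m$ be the sum of $w(W_1)\cdots w(W_m)$ over all motif words $W_1<\dots<W_m$ of length at most $p$. By (\ref{partition}) and $\Pi(\beta)>0$, for large $p$ the sum of $w(W)^\beta$ over $|W|\le p$ is at most $Z_p=e^{p(\Pi(\beta)+\varepsilon/2)}$. Each set of $m$ words occurs once in $\Sigma_m$, and $x\mapsto x^\beta$ is subadditive. Hence
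\begin{equation}\label{symm}
\Sigma_m^{\,\beta}\le\frac{Z_p^m}{m!}\le\Bigl(\frac{eZ_p}{m}\Bigr)^m .
\end{equation}

\subsubsection{Expanding maps}

The cylinder of $W_1\ldots W_m$ has length at most $w(W_1)\cdots w(W_m)$, and the density is bounded. By (\ref{strict}) we get $\mu(E_p(m))\le C\Sigma_m$, and (\ref{symm}) gives (\ref{upper}).

\subsubsection{The logistic map}

Here the derivative vanishes at $c$ and the density is unbounded. We first bound the Lebesgue measure of $E_p(m)$, and then choose a signature which avoids the singularities of the density.

\paragraph*{Inverse branches:} Let $x\in X$ have first motif word $W$ of length $j$, and put $y=f^j(x)$. Let $g$ be the inverse of $f^j$ on the closure of ${\cal I}_W$, with domain $D\subset[0,c_1]$. We claim that $y\in[\zeta,c_1]\subset D$, where $\zeta$ is a periodic point with itinerary $WWW\ldots$.

Let $G$ be the component of $\{z\in D:g(z)<z\}$ which contains $y$. The argument for Lemma 2(i) shows that $f^i(g(z))<g(z)$ for $0<i<j$ and all $z\in G$. Suppose that $z\in G$ is an endpoint of $D$. We cannot have $g(z)\in\{0,1\}$, as this forces $z=0$. So $f^i(g(z))=c$ for some $i<j$. Then $f^{i+1}(g(z))=c_1>g(z)$, which forces $i+1=j$ and $z=c_1$. Consequently each endpoint of $G$ is either $c_1$ or a fixed point of $g$. Fixed points of $g$ are attracting for $g$, so $g(z)>z$ just to their left, and the right endpoint of $G$ is not one of them. Hence $G=(\zeta,c_1]$ with $g(\zeta)=\zeta$, as claimed.

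Since $f$ has negative Schwarzian derivative, the nonnegative function $|g'|^{-1/2}$ is concave on $D$ \cite{dMvS}. Comparing its values at $\zeta$, $y$ and $c_1$ gives
\begin{equation}\label{concave}
|(f^j)'(x)|\ge|(f^j)'(\zeta)|\Bigl(\frac{c_1-y}{c_1-\zeta}\Bigr)^2 .
\end{equation}

\paragraph*{Distance from the critical point:} Let $x\in E_p(m)$, put $y_i=x_{t_i}$, and let $\zeta_i$ be the periodic point belonging to $W_i$. By (\ref{interlace}), $\zeta_i<y_i<\zeta_{i+3}$ for $i\le m-3$. Write $\zeta_i=f(z)$ with $z$ on the same periodic orbit. This orbit is repelling and $|f'|\le4$, so $|f'(z)|>4^{1-p}$. The identity $f'(z)^2=4r(c_1-f(z))$ then gives
\begin{equation}\label{gap}
c_1-\zeta_i>16^{-p}.
\end{equation}
For $t<t_{m-3}$ we have $x_{t+1}\le y_{m-3}<\zeta_m$ and $c_1-x_{t+1}=r(x_t-c)^2$. Therefore
\begin{equation}\label{away}
|x_t-c|>\tfrac12\,4^{-p},\qquad|f'(x_t)|>4^{-p}\qquad(t<t_{m-3}).
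\end{equation}

\paragraph*{Lebesgue measure:} Within $q$ steps the orbit visits the component of $X$ which contains $c_1$. So $y_i$ lies in that component for $i\ge q$. Since $y_{i-3}<\zeta_i<y_i$, we have $\zeta_i\in X$ for $i\ge q+3$. We use (\ref{away}) for the first $q+2$ motifs and (\ref{concave}) for the following ones:
\[
|(f^{t_{m-3}})'(x)|\ge4^{-(q+2)p^2}\prod_{i=q+3}^{m-3}\frac1{w(W_i)}\Bigl(\frac{c_1-\zeta_{i+3}}{c_1-\zeta_i}\Bigr)^2
\ge e^{-Cp^2}\prod_{i=q+3}^{m-3}\frac1{w(W_i)} .
\]
In the last step the product of the brackets telescopes, and is at least $16^{-6p}$ by (\ref{gap}). The total loss is thus independent of $m$. The map $f^{t_{m-3}}$ is injective on the cylinder of $W_1\ldots W_{m-3}$, and there are at most $2^{(p+1)(q+2)}$ choices for the first $q+2$ words. By (\ref{strict}),
\[
|E_p(m)|\le e^{Cp^2}\,\Sigma_{m-q-5}.
\]
Using (\ref{symm}) and $(m-q-5)!\ge m!/m^{q+5}$, we obtain for $m\ge p^4$
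\begin{equation}\label{leb}
|E_p(m)|^{\beta/m}\le CZ_p/m .
\end{equation}

\paragraph*{Choice of the signature:} Put $N=(2p^2+4)p$ and $\delta=4^{-N-p-1}$. For large $p$ we have $N\le m-3\le t_{m-3}$. By (\ref{away}) and $|f'|\le4$, two points of $E_p(m)$ at distance at most $2\delta$ share their first $N$ symbols. Repeated use of Lemma 4 shows that they share their first $2p^2$ lengths, and hence the first $p^2$ entries of their signatures.

Put $n=2^{p^2}-2$. Each of the $n+1$ points $0,c_1,\ldots,c_n$ is within $\delta$ of points of $E_p(m)$ for at most one of the $2^{p^2}$ choices of these entries. So there is a signature $u$ for which $E_p(m,u)$ keeps a distance $\delta$ from all of them.

For $1\le k\le n$ let $\rho_k$ be the density of the image of Lebesgue measure under $f^k$. On any real interval free of $0,c_1,\ldots,c_n$, it is a sum of terms $|g'|$ over inverse branches $g$ of $f^k$. Each term is convex because $|g'|^{-1/2}$ is concave, an observation which goes back to Misiurewicz \cite{Mis}. A convex function is at most its average over a centred interval, so $\rho_k\le1/(2\delta)$ on $E_p(m,u)$. Now (\ref{tower}) gives
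\[
Q_p(m)\le\mu(E_p(m,u))\le\frac{C(n+1)}{\delta}|E_p(m)|+Ce^{-\gamma n}\le e^{Cp^3}|E_p(m)|+Ce^{-\gamma n}.
\]
We raise this to the power $\beta/m$, term by term. By (\ref{leb}) and $m\ge p^4$, the first term contributes at most $CZ_p/m$. We may assume $m\le2^{p+1}$, since otherwise $Q_p(m)=0$. The second term then contributes at most $C\exp(-\gamma\beta n2^{-p-1})$, which is less than $1/m$ for large $p$. This proves (\ref{upper}). $\square$

\subsection{Proof of the theorem}

In the sum in (\ref{mainA}) the terms with $m<p^4$ are at most one, and those with $m>d^{p+1}$ vanish. By Proposition 3 the sum is at most
\[
p^4+e^{p(\Pi(\beta)+\varepsilon)}\bigl(1+(p+1)\ln d\bigr).
\]
By Proposition 2, the terms with $M/2\le m\le M$ alone contribute at least
\[
\tfrac12\exp\bigl[p(h_\nu-\varepsilon)-\beta p(1+2/M)(\lambda_\nu+\varepsilon)\bigr].
\]
We let $p\to\infty$ and then $\varepsilon\to0$, and take the supremum over ergodic $\nu$ of positive entropy. This proves (a). Part (b) follows from (a), (\ref{slope}) and the limit of $\Pi$ at $\beta=0$.

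For (c), note that $\ln m!\sim m\ln m\sim spm$. Proposition 3 gives, for every $0<\beta<1$,
\[
\liminf_{p\to\infty}\frac{-\ln Q_p(m)}{\ln m!}\ge\frac{s-\Pi(\beta)}{\beta s}.
\]
The right hand side tends to $1$ as $\beta\uparrow1$. If $s>h_\mu$, then (\ref{slope}) provides a $\beta$ with $\Pi(\beta)<(1-\beta)s$, for which it exceeds $1$. If $s<h_\mu$, we apply Proposition 2 with $\nu=\mu$ and $\varepsilon<h_\mu-s$. Since $\binom Mm\ge(M/m)^m$ and $h_\mu=\lambda_\mu$, we find
\[
-\ln Q_p(m)\le m\ln m+2\varepsilon pm+p(\lambda_\mu+\varepsilon).
\]
The upper limit of the ratio is therefore at most $1+2\varepsilon/s$, and $\varepsilon$ is arbitrary. $\square$

\section{Discussion}

We have shown that the Kolmogorov-Sinai entropy is an explicit function of the block frequencies of the {\it out}-degree sequence, for all piecewise $C^2$ expanding maps and almost every logistic map. This establishes a combinatorial expression of the kind sought in \cite{LJ}. It differs from the Shannon block entropy studied there, whose convergence to the Lyapunov exponent we neither use nor assert. Two maps covered by the theorem which have the same degree statistics must have the same Lyapunov exponent, the same topological entropy on their attractors, and the same pressure on $[0,1]$.

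The same conclusion holds for the undirected degrees of the two-sided stationary series. There a node has degree two exactly when it is a local minimum. Deleting these nodes, and lowering the degrees of their neighbours accordingly, gives the degree sequence of the remaining series. Every node is deleted after finitely many rounds, so this pruning, used for finite graphs in \cite{LL,JKS}, recovers all links and hence the {\it out}-degrees.

The result has limits. Formula (\ref{mainB}) depends on very rare blocks, so it is an exact identity and not a practical estimator. The logistic parameters which have an invariant density but violate the Collet-Eckmann condition form a set of measure zero, and we have not treated them. Finally, the ordering (\ref{strict}) uses the fact that the datum is itself the state of the system. Scalar observations of higher dimensional maps would need another argument.

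\end{document}
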